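\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist{nolistsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\nto}{\nrightarrow}
\newcommand{\one}{\mathbf 1}
\newcommand{\C}{\mathcal C}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.}\ \emph{#2.}\par\nobreak\smallskip\noindent\ignorespaces}

\title{\Large\bf Powers of Hamiltonian Cycles in Digraphs\\ of Large Minimum Semidegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

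\begin{document}
\maketitle

\begin{abstract}
We study the directed version of the P\'osa--Seymour conjecture. Treglown asked whether minimum semidegree $\frac{k}{k+1}n$ forces the $k$th power of a Hamiltonian cycle in an $n$-vertex digraph. We prove that minimum semidegree $(\frac{k+1}{k+2}+o(1))n$ suffices for every $k\ge2$. Thus, up to an $o(n)$ term, the proposed degree forces a power that is one lower than predicted. We do not settle the question in full. Our bound improves the earlier bounds $\frac45n$ for $k=2$ and $\frac{2k+1}{2k+2}n$ for $k\ge3$. It is also smaller than $\frac{k+2}{k+3}n$, the limit of what any minimum total degree theorem can give. The main ingredient is a connecting lemma for all powers.
\end{abstract}

\section{Introduction}

The \emph{$k$th power} of a cycle is obtained by joining all pairs of vertices at distance at most $k$ on the cycle. P\'osa (for $k=2$) and Seymour conjectured that every $n$-vertex graph with minimum degree at least $\frac{k}{k+1}n$ contains the $k$th power of a Hamiltonian cycle. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} proved this for large $n$.

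This work concerns digraphs. Here the $k$th power of a directed cycle has an arc from each vertex to each of the next $k$ vertices. Write $\delta^+(G)$ and $\delta^-(G)$ for the minimum outdegree and indegree of $G$. The \emph{minimum semidegree} $\delta^0(G)$ is the smaller of the two. Ghouila-Houri~\cite{GH} proved that $\delta^0(G)\ge n/2$ forces a Hamiltonian cycle. The following common generalization of these results was raised by Treglown~\cite{T12}; see also~\cite[Question~1.2]{DHLMPT}.

\begin{question}\label{q:main}
Does every $n$-vertex digraph $G$ with $\delta^0(G)\ge\frac{k}{k+1}n$ contain the $k$th power of a Hamiltonian cycle?
\end{question}

The corresponding tiling problems are well understood~\cite{CDKM,CDMT,T15}. By contrast, DeBiasio, Han, Lo, Molla, Piga and Treglown~\cite{DHLMPT} reported that they knew of no progress on Question~\ref{q:main}. Applying~\cite{KSS} to the graph of double edges shows that $\delta^0(G)\ge\frac{2k+1}{2k+2}n$ suffices for large $n$, and we know of no better published bound for $k\ge3$.

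The closest earlier work concerns the minimum \emph{total} degree. It is conjectured in~\cite{DHLMPT} that the total degree threshold is $2\cdot\frac{k+2}{k+3}n+O(1)$, and a construction there shows that it cannot be smaller. The case $k=2$ was proved asymptotically in~\cite{DHLMPT} and exactly by Wang, Wei and Yan~\cite{WWY}. This gives the semidegree bound $4n/5$ for squares. For higher powers, the authors of~\cite{DHLMPT} identify the lack of a connecting lemma as the main obstacle. Even their full conjecture would only give the semidegree bound $\frac{k+2}{k+3}n$.

Our main result passes this barrier for every $k$.

\begin{theorem}\label{thm:main}
For every $k\ge2$ and $\alpha>0$, there exists $n_0$ such that every digraph $G$ on $n\ge n_0$ vertices with $\delta^0(G)\ge\left(\frac{k+1}{k+2}+\alpha\right)n$ contains the $k$th power of a Hamiltonian cycle.
\end{theorem}

Hence the asymptotic semidegree threshold for the $k$th power lies between $1-\frac1{k+1}$ and $1-\frac1{k+2}$. Question~\ref{q:main} predicts the lower value, and we do not close this gap.

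Theorem~\ref{thm:main} is a special case of the next result, which only involves the sum of the two minimum degrees.

\begin{theorem}\label{thm:sum}
For every $k\ge2$ and $\alpha>0$, there exists $n_0$ such that every digraph $G$ on $n\ge n_0$ vertices with
\[
\delta^+(G)+\delta^-(G)\ge\left(2-\frac{2}{k+2}+\alpha\right)n
\]
contains the $k$th power of a Hamiltonian cycle.
\end{theorem}

The starting point of our proof is an idea of Chen, Han and Liu~\cite{CHL} for tight Hamiltonian cycles in uniformly dense $3$-graphs. They divide the ordered pairs into connection components and color the shadow by these components. They then either find switchers between the components or use the degree condition to constrain the coloring. We color small vertex sets of a digraph by connection components. The degree condition produces switchers in both directions, and this forces the components to coincide.

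The good sets defined below, and the exchange operation on them, are due to Czygrinow, DeBiasio, Molla and Treglown~\cite{CDMT}, whose results were also used in~\cite{DHLMPT}. Our choice of an extremal set with two possible colors follows the usual proof of Newman's lemma on confluence~\cite{Newman}.

\medskip
The paper is arranged as follows. Sections~\ref{sec:pre} and~\ref{sec:reg} contain notation and regularity tools. Section~\ref{sec:comp} introduces connection components, and Section~\ref{sec:connect} proves the connecting lemma. Section~\ref{sec:tile} gives a fractional tiling, and Section~\ref{sec:embed} completes the proof of Theorem~\ref{thm:sum}. Lower bounds and open problems appear in Sections~\ref{sec:lower} and~\ref{sec:conc}.

\subsection*{Proof sketch of Theorem~\ref{thm:sum}}

Most of the argument takes place in a reduced digraph. It has four steps.

\step{1}{Closed walks from good sets}
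A set is good if it contains all possible arcs except for a matching. A good set of size $k+2$ can be traversed periodically by the $k$th power of a walk. All the natural ways of doing so lie in one connection component.

\step{2}{Coloring by components}
A smaller good set can be grown to size $k+2$ by adding and exchanging vertices. If two components occur, we choose an extremal good set $S$ that can be grown into two different components. Each vertex available for the next move then has a well-defined color. A commutation argument shows that $|S|=k+1$.

\step{3}{Switching between the colors}
We show that most types of available vertices must have equal colors, so that only two classes remain. The degree condition gives an arc between them in a prescribed direction. This arc and an arc of $S$ switch between the two components in opposite directions, a contradiction.

\step{4}{Tiling and embedding}
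The reduced digraph has a perfect fractional tiling by good $(k+2)$-sets. We connect the tiles and embed a long path power in each. Every remaining vertex can be inserted into a positive proportion of these paths.

\section{Preliminaries}\label{sec:pre}

Digraphs have no loops and have at most one arc in each direction between two vertices. We write $x\to y$ if $xy$ is an arc, and $x\nto y$ otherwise. In particular, $x\nto x$ always holds. Define
\[
w(x,y)=\one[x\nto y]+\one[y\nto x],
\]
so $w(x,x)=2$. For a set or list $S$, put $w(x,S)=\sum_{y\in S}w(x,y)$. We say that $x$ is \emph{double to} $S$ if $w(x,S)=0$. An arc $x\to y$ is \emph{single} if $y\nto x$. A \emph{clique} is a set containing both arcs between every two of its vertices. We write $S+x$ and $S-x$ for adding and removing an element.

A \emph{$k$-walk} is a sequence $v_1\dots v_p$, with repetitions allowed, such that $v_i\to v_j$ whenever $0<j-i\le k$. It is a \emph{$k$-path} if its terms are distinct. We fix $k\ge2$ throughout. Constants in hierarchies are chosen from right to left.

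\begin{defn}[$k$-dense]
An $r$-vertex digraph $R$ is \emph{$k$-dense} if, for all vertices $a,b$, not necessarily distinct,
\[
|\{z:a\nto z\}|+|\{z:z\nto b\}|<\frac{2r}{k+2}.
\]
\end{defn}

Apart from the tiling argument, we use density only through the following lemma.

\begin{lemma}[Selection lemma]\label{lem:select}
Let $R$ be $k$-dense.
\begin{enumerate}[label=\rm(\roman*)]
\item For every list $S$ of at most $k+2$ vertices, some vertex $z$ satisfies $w(z,S)\le1$.
\item For every set $S$ of $k+1$ vertices and all vertices $a,b$, some vertex $z$ satisfies
\[
w(z,S)+\one[a\nto z]+\one[z\nto b]\le1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts, the sum of the left-hand side over all $z$ is less than $(k+2)\cdot\frac{2r}{k+2}=2r$.
\end{proof}

\section{Regularity and the blow-up lemma}\label{sec:reg}

For disjoint sets $A,B$ in a digraph, the density $d(A,B)$ is the number of arcs from $A$ to $B$ divided by $|A||B|$. The pair $(A,B)$ is \emph{$\eps$-regular} if $|d(A',B')-d(A,B)|<\eps$ for all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|>\eps|A|$ and $|B'|>\eps|B|$. It is \emph{$(\eps,\delta)$-super-regular} if, in addition, each vertex of $A$ sends at least $\delta|B|$ arcs to $B$ and each vertex of $B$ receives at least $\delta|A|$ arcs from $A$. The same terms apply to bipartite graphs.

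We use the regularity lemma of Alon and Shapira~\cite{AS} in the degree form stated in~\cite{DHLMPT}.

\begin{lemma}[Diregularity lemma]\label{lem:reg}
For every $\eps\in(0,1)$ there exist $r_1,n_1$ such that the following holds. Let $d\in[0,1]$, and let $G$ be a digraph on $n\ge n_1$ vertices. There are a partition $V_0,V_1,\dots,V_r$ of $V(G)$ with $r\le r_1$ and a spanning subdigraph $G'$ such that:
\begin{enumerate}[label=\rm(\roman*)]
\item $|V_0|\le\eps n$ and $|V_1|=\dots=|V_r|=m$;
\item the outdegree and indegree of each vertex drop by less than $(d+\eps)n$ in passing to $G'$;
\item $G'$ has no arc inside $V_i$ for $i\ge1$;
\item for distinct $i,j\ge1$, the pair $(V_i,V_j)$ is $\eps$-regular in $G'$, with density $0$ or at least $d$.
\end{enumerate}
\end{lemma}

The \emph{reduced digraph} $R$ has the clusters $V_1,\dots,V_r$ as vertices, with $V_i\to V_j$ when $(V_i,V_j)$ has positive density in $G'$. If $\eps\le d/2$, then (i)--(iii) give
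\begin{equation}\label{eq:inherit}
\delta^{\pm}(R)\ge\bigl(\delta^\pm(G)/n-2d\bigr)r.
\end{equation}

The next standard lemma lifts a walk of $R$ to $G$, while leaving many choices at both ends.

\begin{lemma}[Lifting lemma]\label{lem:lift}
Suppose that $\eps\ll\gamma,d,1/k$, that $p\ge3k$, and that $m$ is sufficiently large. Let $V_{i_1}\dots V_{i_p}$ be a $k$-walk in $R$, and let $U_j\subseteq V_{i_j}$ have size at least $\gamma m$. Then there are a $k$-path $x_{k+1}\dots x_{p-k}$ with $x_j\in U_j$, and sets $C_j\subseteq U_j$ for the other $2k$ indices, such that $|C_j|\ge(d/2)^k|U_j|$ and:
\begin{enumerate}[label=\rm(\roman*)]
\item for $j\le k$, every vertex of $C_j$ sends an arc to each $x_i$ with $i\le j+k$;
\item for $j>p-k$, every vertex of $C_j$ receives an arc from each $x_i$ with $i\ge j-k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $C_j=U_j$ for all $j$, and choose $x_{k+1},\dots,x_{p-k}$ in order. Choose $x_i$ to be an unused vertex of $C_i$ with the following property: for every unfilled position $j$ with $0<|j-i|\le k$, it is joined in the required direction to at least a $d/2$ proportion of $C_j$. Regularity excludes at most $2k\eps m$ vertices. Then replace each such $C_j$ by the corresponding neighborhood of $x_i$. Each set shrinks at most $k$ times, so it keeps at least $(d/2)^k\gamma m$ vertices. Hence a choice is always available.
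\end{proof}

We also use the blow-up lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi with image restrictions~\cite{Blowup}; see also~\cite{BST}.

\begin{lemma}[Blow-up lemma]\label{lem:blowup}
For all $q,\Delta\in\mathbb N$ and $\delta,c>0$, there exist $\eps',\xi>0$ with the following property. Let $J$ be a graph on $[q]$. Let $\Gamma$ be a graph with disjoint classes $W_1,\dots,W_q$ of size $N$ such that $(W_i,W_j)$ is $(\eps',\delta)$-super-regular for all $ij\in E(J)$. Let $H$ be a graph of maximum degree at most $\Delta$, with classes $Y_1,\dots,Y_q$ of size $N$, all of whose edges join classes $Y_i,Y_j$ with $ij\in E(J)$. Suppose that, for each $i$, at most $\xi N$ vertices $y\in Y_i$ are assigned a set $C_y\subseteq W_i$ of size at least $cN$. Then $H$ has an embedding in $\Gamma$ that maps each $Y_i$ onto $W_i$ and each restricted vertex $y$ into $C_y$.
\end{lemma}

\section{Connection components}\label{sec:comp}

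In Sections~\ref{sec:comp}--\ref{sec:tile}, $R$ is a $k$-dense digraph on $r$ vertices.

A \emph{state} is a $k$-walk with $k$ terms. Two states are \emph{equivalent} if there are $k$-walks from each to the other. Here a $k$-walk from one state to another has them as its first and last $k$ terms. The equivalence classes are the \emph{connection components}, or simply \emph{components}.

\subsection{Linear sets and layouts}

Informally, a linear set misses only arcs that a periodic traversal does not need.

\begin{defn}
A set $U\subseteq V(R)$ is \emph{linear} if $w(u,v)\le1$ for all distinct $u,v\in U$, and the single arcs inside $U$ form vertex-disjoint directed paths. These paths are the \emph{chains} of $U$. We allow a chain with one vertex, and call this vertex \emph{isolated} in $U$. A \emph{layout} of $U$ lists the chains one after another, in any order. A \emph{$j$-interval} of a layout consists of $j$ cyclically consecutive terms.

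A linear set is \emph{good} if every chain has at most two vertices. A chain $t\to h$ of a good set is a \emph{pair}, with \emph{tail} $t$ and \emph{head} $h$. The \emph{rank} of a good set is its number of chains. A \emph{transversal} consists of one vertex from each chain, and is therefore a clique.
\end{defn}

Suppose that $U$ is linear and $|U|\ge k+2$. If $u,v\in U$ and $u\nto v$, then either $v=u$ or $v$ immediately precedes $u$ on a chain. So, when a layout is repeated periodically, the next copy of $v$ comes at least $|U|-1\ge k+1$ places after $u$. The periodic sequence is thus a $k$-walk. All $k$-intervals of the layout lie in one component, which we call the \emph{component of the layout}.

\begin{fact}\label{fact:share}
Two layouts with at least $k+2$ terms each have the same component if they share a $k$-interval. In particular, this holds if one is obtained from the other by deleting or replacing one term.
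\end{fact}

\begin{lemma}\label{lem:reorder}
If $T$ is good and $|T|\ge k+3$, then all layouts of $T$ have the same component.
\end{lemma}

\begin{proof}
It suffices to interchange two consecutive chains. If they have at most three vertices in total, the two layouts share a $k$-interval. Otherwise, let
\[
\lambda=\dots aa'bb'\dots,\qquad \mu=\dots abb'a'\dots,\qquad \lambda'=\dots bb'aa'\dots,
\]
where the three lists agree elsewhere. In each list every tail precedes its head. Moreover, if $u\nto v$, then the position of $v$ in $\mu$ is at most two less than that of $u$ in $\lambda$. The same holds when passing from $\mu$ to $\lambda'$. As $|T|-2\ge k+1$, the sequence $\lambda\mu\lambda'$ is a $k$-walk. A $k$-walk from $\lambda'$ to $\lambda$ exists by symmetry.
\end{proof}

We next reduce linear sets to good sets, while keeping track of a clique.

\begin{lemma}\label{lem:straight}
Let $U$ be linear with $|U|=k+2$, and let $K\subseteq U$ be a clique. There are a good set $T$ of size $k+3$ and cliques $K=K_0,K_1,\dots,K_j$ of equal size such that:
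\begin{enumerate}[label=\rm(\roman*)]
\item every layout of $U$ has the same component as the layouts of $T$;
\item each $K_{i-1}\cup K_i$ is good, and $K_j\subseteq T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $z$ with $w(z,U)\le1$ by Lemma~\ref{lem:select}. Suppose first that $w(z,g)=1$ for a non-isolated vertex $g$ of $U$. Replace $g$ by $z$ in $U$, and also in $K$ if $g\in K$. This turns each layout into a layout, and $K+z$ is good.

Otherwise, $U+z$ is linear, and each layout of $U$ extends to one of $U+z$. If $U$ is good, we stop with $T=U+z$. If not, some chain of $U$ has at least three vertices. It contains a vertex $g\notin K$, and we pass to $U+z-g$.

These operations do not depend on the layout, and they preserve its component by Fact~\ref{fact:share}. Consider the number of single arcs plus the number of vertices in chains with at least three vertices. Each operation that does not stop the process decreases this sum. So the process ends, and Lemma~\ref{lem:reorder} gives~(i).
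\end{proof}

Consequently, if $U$ is a linear $(k+2)$-set or a larger good set, all its layouts have the same component. We denote it by $[U]$. An isolated vertex provides additional states in this component.

\begin{lemma}\label{lem:isolated}
Let $U$ be a linear $(k+2)$-set with an isolated vertex $e$. If $\sigma$ is a $(k-1)$-interval of a layout of $U-e$, then the states $\sigma e$ and $e\sigma$ belong to $[U]$.
\end{lemma}

\begin{proof}
Let $\lambda$ be this layout. Repeat $\lambda$ periodically, and insert $e$ after every $k$ terms. Before the insertions, each missing arc spans at least $k$ gaps, and any $k$ consecutive gaps receive a copy of $e$. Consecutive copies of $e$ are $k+1$ places apart. Hence the result is a periodic $k$-walk, and its states lie in one component.

Since $\lambda$ has $k+1$ terms and $\gcd(k,k+1)=1$, the vertex $e$ is inserted in every cyclic gap of $\lambda$ at some time. So both $\sigma e$ and $e\sigma$ occur. The walk also contains $e$ followed by the first $k-1$ terms of $\lambda$. This is a $k$-interval of the layout $\lambda e$ of $U$.
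\end{proof}

\subsection{Moves}

\begin{defn}
Let $S$ be good. A vertex $z$ is a \emph{candidate} for $S$ if $w(z,S)\le1$; in particular, $z\notin S$. If $w(z,S)=1$, then $z$ is \emph{attached} to the unique $g\in S$ with $w(z,g)=1$. There are three types of candidates, and for each we define a good set $S*z$.
\begin{itemize}
\item If $w(z,S)=0$, then $z$ is \emph{free}, and $S*z=S+z$.
\item If $z$ is attached to an isolated vertex of $S$, then $z$ is \emph{pairing}, and $S*z=S+z$.
\item If $z$ is attached to a vertex $g$ in a pair of $S$, then $z$ is \emph{swapping}, and $S*z=S-g+z$.
\end{itemize}
Passing from $S$ to $S*z$ is a \emph{move}.
\end{defn}

Free and swapping moves increase the rank. A pairing move preserves the rank and increases the size. Thus each move increases the ordered pair (rank, size) lexicographically. By Lemma~\ref{lem:select}, every good set can therefore be moved to one of size at least $k+2$.

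If $|S|\ge k+2$, then $[S*z]=[S]$ by Fact~\ref{fact:share}. Also, every good superset of $S$ can be reached from $S$ by moves, by adding its vertices one at a time.

\section{The connecting lemma}\label{sec:connect}

The aim of this section is the following result.

\begin{lemma}[Connecting lemma]\label{lem:connect}
If $R$ is $k$-dense, then $[T]=[T']$ for all good $(k+2)$-sets $T,T'$.
\end{lemma}

We assume throughout the section that the lemma fails for $R$. We will also use a symmetry. Reversing all arcs preserves density, good sets and moves. It maps components to components and interchanges heads with tails.

\subsection{The coloring}

For a good set $S$, let $\C(S)$ be the set of components $[T]$, where $T$ ranges over the good sets of size at least $k+2$ reachable from $S$ by zero or more moves. This set is nonempty. Call $S$ \emph{ambiguous} if $|\C(S)|\ge2$. Otherwise, its \emph{color} $c(S)$ is the unique member of $\C(S)$. A good set $T$ of size at least $k+2$ has color $[T]$.

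By our assumption, the empty set is ambiguous. Fix an ambiguous set $S$ whose rank $f$ is maximum and, subject to this, whose size is maximum. Then $|S|\le k+1$, and every good set of rank greater than $f$ has a color. We use two properties.
\begin{enumerate}[label=\rm(C\arabic*)]
\item If a good set has a color, then every set reachable from it by moves has the same color. In particular, so does every good superset.
\item If a linear $(k+2)$-set $U$ contains a clique $K$ of size $f+1$, then $[U]=c(K)$.
\end{enumerate}
Property (C1) follows from the definition. For (C2), apply Lemma~\ref{lem:straight}. By (C1), the cliques $K_i$ all have the same color, and this color is $[T]=[U]$.

From now on, a candidate means a candidate for $S$ unless stated otherwise. By the choice of $S$, every candidate $z$ has a well-defined color $c(z)=c(S*z)$. Since $S$ is ambiguous, the candidates do not all have the same color.

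\begin{claim}\label{cl:commute}
If $x$ is a candidate and $w(z,S+x)\le1$, then $z$ is a candidate and $c(z)=c(x)$. Consequently, $|S|=k+1$.
\end{claim}

\begin{proof}
The vertex $z$ is a candidate for both $S$ and $S*x$, and $c((S*x)*z)=c(x)$.

Suppose first that $w(z,x)=0$. Unless $x$ and $z$ are attached to the two vertices of one pair, we have $(S*x)*z=(S*z)*x$. Indeed, if they are attached to the same vertex $g$, both sides equal $S-g+x+z$. Otherwise, the two moves do not interact. If they are attached to the two vertices $u,v$ of one pair, then both $(S*x)*z$ and $(S*z)*x$ contain $S-u-v+x+z$. This set has rank $f+1$, so (C1) applies.

Now suppose that $w(z,x)=1$. Then $z$ is free. If $x$ is free, the good set $S+x+z$ contains both $S*x$ and $S*z$. If $x$ is pairing, then $(S*x)*z=S+z=S*z$. If $x$ is swapping and attached to $u$, then both $(S*x)*z$ and $S*z$ contain $S-u+z$, which has rank $f+1$. In every case $c(x)=c(z)$.

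Finally, suppose that $|S|\le k$. For any candidates $x,y$, Lemma~\ref{lem:select} gives $z$ with $w(z,S+x+y)\le1$. Hence $c(x)=c(z)=c(y)$, contrary to the ambiguity of $S$.
\end{proof}

\subsection{Candidates of equal color}

The next three claims compare candidates of different types.

\begin{claim}\label{cl:nonswap}
All free and pairing candidates have the same color.
\end{claim}

\begin{proof}
Let $x,y$ be two such candidates. Their colors are $[S+x]$ and $[S+y]$. If $x$ is free, replacing $y$ by $x$ turns a layout of $S+y$ into one of $S+x$, so Fact~\ref{fact:share} applies.

Otherwise, $x$ is attached to an isolated vertex $s$ of $S$. In $S+y$, the vertex $s$ is either isolated or paired with $y$. So $S+y$ has a layout in which $s$ and $y$ are consecutive. The remaining $k$-interval is a layout of $S-s$. It is therefore also a $k$-interval of a layout of $S+x$.
\end{proof}

\begin{claim}\label{cl:nonpair}
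Let each of $y,y'$ be a free or swapping candidate. Unless they are attached to the two vertices of one pair, $c(y)=c(y')$.
\end{claim}

\begin{proof}
Delete from $S$ the vertices to which $y$ or $y'$ is attached. The resulting set $S_0$ still has rank $f$, and both $y$ and $y'$ are double to it. Extend $S_0$ to a maximal good set $S_1$ with these two properties and with $|S_1|\le k+1$. By (C1),
\[
c(S_1+y)=c(S_0+y)=c(y),
\]
and similarly for $y'$. If $|S_1|=k+1$, then $S_1+y$ and $S_1+y'$ have layouts that differ in one term, and we are done.

Otherwise, choose $z$ with $w(z,S_1+y+y')\le1$. By maximality, $z$ is not a pairing candidate for $S_1$. Hence $z$ is double to some transversal $F$ of $S_1$. The sets $F+y+z$ and $F+y'+z$ are good, and $|F|=f$. Therefore
\[
c(y)=c(F+y)=c(F+z)=c(F+y')=c(y').\qedhere
\]
\end{proof}

The third claim is the first place where we use more than the total degree.

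\begin{claim}\label{cl:mixed}
Let $x$ be a pairing candidate attached to $s$, and let $y$ be a swapping candidate. If $x\to s$ and $y$ is attached to a head, then $c(x)=c(y)$. The same holds if $s\to x$ and $y$ is attached to a tail.
\end{claim}

\begin{proof}
By symmetry it suffices to prove the first statement. Let $y$ be attached to the head $h$ of the pair $t\to h$. Put $P=S-h$ and $T=S+x$. We use only the following facts.
\begin{itemize}
\item $P$ is a good $k$-set of rank $f$ in which $s$ and $t$ are isolated.
\item $T=P+h+x$ is good and has the pairs $t\to h$ and $x\to s$.
\item $y$ is double to $P$.
\end{itemize}
We must show that $[T]=c(P+y)$. This setting is unchanged if we reverse all arcs and interchange $(t,h)$ with $(s,x)$.

Call a layout $\pi$ of $P$ \emph{aligned} if it starts with $s$ and ends with $t$. Then $x\pi h$ is a layout of $T$, so every aligned layout is a state in $[T]$.

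By Lemma~\ref{lem:select}(ii), choose $z$ with
\[
w(z,P+y)+\one[h\nto z]+\one[z\nto x]\le1.
\]
If $z$ is double to $P$, then $P+y+z$ is good and has a layout beginning with an aligned layout. Thus $[T]=[P+y+z]=c(P+y)$. We may therefore assume that $w(z,g)=1$ for some $g\in P$. Then $z$ is double to $P-g+y$, and $h\to z\to x$. In particular, $z\notin T$.

\smallskip\noindent
\emph{Case 1: $g$ lies in a pair of $P$.}
By symmetry, assume that $g$ is the head of a pair $g'\to g$. The set $U=T-g+z$ is linear, and $g'$ is isolated in it. A transversal of $P-g$ together with $z$ is a clique of size $f+1$. This clique lies in both $U$ and $(P+y)*z$. Hence $[U]=c(P+y)$ by (C1) and (C2).

Let $\beta$ be a layout of $P\setminus\{s,t,g,g'\}$. Then $\beta\,t\,h\,z\,x\,s$ is a layout of $U-g'$. By Lemma~\ref{lem:isolated}, the state $s\,\beta\,t\,h\,g'$ belongs to $[U]$. It is also a $k$-interval of the layout $x\,s\,\beta\,t\,h\,g'g$ of $T$. So $[T]=[U]$.

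\smallskip\noindent
\emph{Case 2: $g$ is isolated in $P$.}
Now $T'=P+y+z$ is good and $[T']=c(P+y)$. By symmetry, assume that $z\to g$.

If $g=s$, then $z\pi y$ is a layout of $T'$ for any aligned $\pi$. So $[T]=[T']$.

If $g\notin\{s,t\}$, then $s$ is isolated in $T'$. For a layout $\beta$ of $P\setminus\{s,t,g\}$, the list $z\,g\,\beta\,t\,y$ is a layout of $T'-s$. By Lemma~\ref{lem:isolated}, the aligned layout $s\,g\,\beta\,t$ belongs to $[T']$. Again $[T]=[T']$.

Finally, suppose that $g=t$. Let $\beta$ be a layout of $P\setminus\{s,t\}$, so $\beta$ has $k-2$ terms. Consider the sequences
\[
t\,h\,\beta\,s\,z
\qquad\text{and}\qquad
t\,s\,\beta\,h\,z\,x\,s\,\beta .
\]
The missing arcs that point forward in these sequences are $t\nto z$, $s\nto x$, $s\nto s$, and those between the two copies of $\beta$. Each spans at least $k+1$ places, so both sequences are $k$-walks. The first goes from $t\,h\,\beta\in[T]$ to $\beta\,s\,z\in[T']$. The second goes from $t\,s\,\beta\in[T']$ to $x\,s\,\beta\in[T]$. Hence $[T]=[T']$.
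\end{proof}

\subsection{Proof of Lemma~\ref{lem:connect}}

\begin{proof}
We reduce to two color classes, and then find switchers between them.

\step{1}{Reducing to two classes}
There is no free candidate, since otherwise Claims~\ref{cl:nonswap} and~\ref{cl:nonpair} would give all candidates the same color. Claims~\ref{cl:nonswap} and~\ref{cl:mixed} would give the same conclusion if pairing candidates occurred with both directions of attachment. After reversing all arcs if necessary, we may assume that every pairing candidate receives an arc from the vertex to which it is attached.

Let $X_1$ be the set of swapping candidates attached to heads, and let $X_2$ be the set of all other candidates. By Claims~\ref{cl:nonswap}--\ref{cl:mixed}, each of these sets is monochromatic. So both are nonempty, and their colors $c_1,c_2$ are different.

\step{2}{Finding an arc between the classes}
Apply Lemma~\ref{lem:select}(ii) to $S$ with some $a\in X_2$ and $b\in X_1$. The resulting vertex $z$ is a candidate. It is not free, so $a\to z\to b$. Whichever class contains $z$, we obtain an arc
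\[
x\to y\qquad\text{with }x\in X_2\text{ and }y\in X_1.
\]
Let $y$ be attached to the head $h$ of the pair $t\to h$, and put $S_0=S-t-h$.

Suppose that $x$ is pairing, and let it be attached to $s$. Since $s\to x\to y$, the set $U=S-h+x+y$ is linear. It contains $S*y$, so $[U]=c_1$ by (C1) and (C2). Take a layout $\sigma$ of $S_0+x$ ending with $sx$. Then $\sigma yt$ is a layout of $U$, and $\sigma th$ is a layout of $S+x$. Thus $c_1=c_2$, a contradiction.

Hence $x$ is swapping. By Claim~\ref{cl:nonpair}, it is attached to $t$. The same claim shows that every swapping candidate is attached to $t$ or $h$, since any other would have the color of both $x$ and $y$.

\step{3}{Switching in both directions}
Choose $y'$ and $x'$ with $w(y',S+y)\le1$ and $w(x',S+x)\le1$. By Claim~\ref{cl:commute}, $y'\in X_1$ and $x'\in X_2$. Neither is free, so $w(y',y)=w(x',x)=0$. Put
\[
T_1=(S*y)*y'=S_0+t+y+y'
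\quad\text{and}\quad
T_2=(S*x)*x'=S_0+h+x+x'.
\]
These are good $(k+2)$-sets with $[T_1]=c_1$ and $[T_2]=c_2$. The vertices $t,y,y'$ are isolated in $T_1$, and $h,x$ are isolated in $T_2$.

Choose a layout $\sigma$ of $S_0$. If $x'$ is pairing, let $\sigma$ end with the vertex to which $x'$ is attached. The states $t\sigma$ and $\sigma y$ belong to $c_1$. Since $\sigma x'hx$ is a layout of $T_2$, we have $x\sigma\in c_2$. Since $\sigma x'x$ is a layout of $T_2-h$, Lemma~\ref{lem:isolated} gives $\sigma h\in c_2$.

Now $t\to h$ shows that $t\sigma h$ is a $k$-walk from $c_1$ to $c_2$. Similarly, $x\to y$ shows that $x\sigma y$ is a $k$-walk from $c_2$ to $c_1$. Therefore $c_1=c_2$, which is the final contradiction.
\end{proof}

\section{Fractional tilings}\label{sec:tile}

The following lemma is a fractional form of the almost-perfect tiling result in~\cite{CDMT}. We include a short proof based on their exchange argument.

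\begin{lemma}\label{lem:tile}
If $R$ is $k$-dense, there are weights $\varphi(T)\ge0$ on its good $(k+2)$-sets such that $\sum_{T\ni v}\varphi(T)=1$ for every vertex $v$. Moreover, we may assume that at most $r$ weights are positive.
\end{lemma}

\begin{proof}
Consider the nonnegative weightings for which
\[
u(v)=1-\sum_{T\ni v}\varphi(T)\ge0\qquad\text{for every }v.
\]
Choose one with maximum total weight $\Phi$. Subject to this, minimize the weighted sum of the numbers of pairs in the sets $T$. Put $Z=\{v:u(v)>0\}$ and $\|u\|=\sum_vu(v)$, so that $r=(k+2)\Phi+\|u\|$. Suppose that $Z\ne\emptyset$.

No $x\in Z$ is a candidate for a set $T$ of positive weight. Indeed, if $T+x$ is good, remove a small weight $\theta$ from $T$ and add $\theta/(k+2)$ to each $(k+2)$-subset of $T+x$. This is feasible and increases $\Phi$. If $x$ is swapping, transfer a small weight from $T$ to $T*x$. This preserves $\Phi$ and reduces the weighted number of pairs.

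Thus, for every $x\in Z$,
\[
\sum_vu(v)w(x,v)=\sum_vw(x,v)-\sum_T\varphi(T)w(x,T)
<\frac{2r}{k+2}-2\Phi=\frac{2\|u\|}{k+2}.
\]
Averaging with the weights $u$ shows that each good subset of $Z$ of size at most $k+1$ has a candidate in $Z$. Moves starting from the empty set therefore produce a good $(k+2)$-set inside $Z$. Giving it a small additional weight increases $\Phi$, a contradiction.

So $Z=\emptyset$. The weightings in the statement form a nonempty polytope defined by $r$ equations and nonnegativity. Any vertex of this polytope has at most $r$ positive coordinates.
\end{proof}

\section{Proof of Theorem~\ref{thm:sum}}\label{sec:embed}

\begin{proof}
Put $\ell=k+2$, and choose constants, with $L$ an integer, such that
\[
1/n\ll\eps\ll1/L\ll d\ll\alpha,1/k.
\]
Apply Lemma~\ref{lem:reg} to $G$. By~\eqref{eq:inherit}, the reduced digraph $R$ is $k$-dense. Let $\varphi$ be given by Lemma~\ref{lem:tile}, and note that $\sum_T\varphi(T)=r/\ell$. Fix a layout of each set $T$ of positive weight.

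For $v\in V(G)$, call a cluster \emph{out-poor} if it contains fewer than $dm$ outneighbors of $v$. Define \emph{in-poor} similarly.

\step{1}{Forming rings}
Split each cluster randomly into $2L$ \emph{pieces} of size $m'=\lfloor m/(2L)\rfloor$, leaving fewer than $2L$ vertices over. By the hypergeometric Chernoff bound~\cite[Theorem~2.10]{JLR} and a union bound, we may assume the following for every $v$. If a cluster is not out-poor for $v$, each of its pieces contains at least $dm'/2$ outneighbors of $v$. The same holds for inneighbors.

For each $T$, form $\lfloor\varphi(T)L\rfloor$ \emph{rings}, using different pieces for different rings. A ring is a cyclic sequence $P_1,\dots,P_{2\ell}$ of distinct pieces whose clusters follow the layout of $T$ twice. There are enough pieces, since $\sum_{T\ni V_i}\varphi(T)=1$ for each cluster $V_i$. At most $2\ell r$ pieces remain unused, since at most $r$ weights are positive.

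In a ring, call $(P_i,P_{i+j})$ a \emph{required pair} for $1\le j\le k$, with indices taken modulo $2\ell$. Each required pair is $\sqrt\eps$-regular in $G'$ with density at least $d/2$. As $2k<2\ell$, no two pieces are required in both directions.

\step{2}{Connecting the rings}
Arrange the rings in any cyclic order. For two consecutive rings, Lemma~\ref{lem:connect} gives a $k$-walk in $R$ from the clusters of the last $k$ pieces of the first ring to the clusters of the first $k$ pieces of the second. By repeating a layout, we may assume that it has at least $3k$ terms.

Apply Lemma~\ref{lem:lift} to these walks in turn. Use the specified pieces at the ends and whole clusters in between, always omitting previously used vertices. We obtain disjoint \emph{connectors}, each with at least $k$ vertices. Their total size is bounded independently of $n$. Each of the first and last $k$ pieces of a ring receives a target set $C_j$ of size at least $(d/2)^km'/2$.

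\step{3}{Making the pairs super-regular}
Delete the connector vertices from the pieces. For each required pair, also delete the vertices with fewer than $(d/2-\sqrt\eps)m'$ neighbors in the other piece in the required direction. Each piece loses at most $2k\sqrt\eps\,m'+O(1)$ vertices. Delete further vertices until every piece in a ring has size $N=\lceil(1-3k\sqrt\eps)m'\rceil$. The required pairs are now $(2\sqrt\eps,d/4)$-super-regular.

Let $X$ be the set of vertices in neither a connector nor a piece of a ring. It consists of $V_0$, the vertices left over when splitting clusters, the unused pieces, and deleted vertices. Hence $|X|\le2\ell n/L$.

\step{4}{Assigning the remaining vertices}
Fix $v\in X$. Let $b(T)$ be the number of out-poor clusters in $T$ plus the number of in-poor clusters in $T$. The degree condition gives
\[
\sum_T\varphi(T)b(T)\le\frac{(2/\ell-\alpha)n}{(1-d)m}\le\left(\frac2\ell-\frac\alpha2\right)r.
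\]
So the sets with $b(T)\le1$ have total weight at least $\alpha r/4$. They give at least $(\alpha L/4-1)r\ge\alpha Lr/8$ rings, which we call \emph{suitable} for $v$.

Assign the vertices of $X$ one at a time to a suitable ring with smallest current load. Each ring receives at most
\[
\frac{8|X|}{\alpha Lr}+1\le\frac{40\ell}{\alpha L}N
\]vertices.

\step{5}{Embedding the cycle}
For each ring, consider an abstract $k$-path on $2\ell N$ vertices that winds through $P_1,\dots,P_{2\ell}$ exactly $N$ times. Restrict its first and last $k$ vertices to what remains of the target sets from Step~2.

For each vertex $v$ assigned to the ring, choose a gap between consecutive vertices of this path. If the ring uses an out-poor cluster for $v$, choose a gap immediately after a vertex of that cluster. If it uses an in-poor cluster, choose a gap immediately before a vertex of that cluster. Otherwise, any gap will do. The load bound allows us to keep all chosen gaps at distance at least $2\ell$ from each other and from the ends.

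The clusters recur with period $k+2$, and $b(T)\le1$. So none of the $k$ positions before the gap is in an in-poor cluster, and none of the $k$ positions after it is in an out-poor cluster. Restrict the former to inneighbors of $v$ and the latter to outneighbors of $v$.

Every restriction set has size at least $cN$, where $c=(d/2)^k/4$. Each piece has at most $40\ell N/(\alpha L)+2$ restricted positions. Let $\Gamma$ be the undirected graph formed by the arcs of $G'$ in the required pairs, taken only in the required direction. Since $\eps\ll1/L\ll d$, Lemma~\ref{lem:blowup} applies with $q=2\ell$, $\Delta=2k$ and $\delta=d/4$. Each pair of pieces is used in at most one direction. Hence the embedding is a directed $k$-path in $G$ covering the ring.

Join these paths through the connectors, and insert each $v\in X$ in its gap. An insertion does not decrease the distance between any two other vertices. The restrictions provide all arcs needed at the connectors and at the inserted vertices. We obtain the $k$th power of a Hamiltonian cycle in $G$.
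\end{proof}

Theorem~\ref{thm:main} follows, since $\delta^+(G)+\delta^-(G)\ge2\delta^0(G)$.

\section{Lower bound constructions}\label{sec:lower}

We recall two known constructions for comparison with our results.

First, take an independent set of size $\lfloor n/(k+1)\rfloor+1$ and include all other possible arcs. The minimum semidegree is $\lceil kn/(k+1)\rceil-1$. Any $k+1$ consecutive vertices in the $k$th power of a cycle include at most one vertex of the independent set, so there is no spanning copy. Thus the bound in Question~\ref{q:main} would be best possible.

The second construction is from~\cite{DHLMPT}. Let $n=(k+3)q$. Take $k-1$ independent sets of size $q$ and two cliques $A,B$ of size $2q$. Include all arcs between different classes, except those from $B$ to $A$. The minimum total degree is $(2-\frac2{k+3})n-2$. Any $k+1$ consecutive vertices in the $k$th power of a cycle include at least two vertices of $A\cup B$. A spanning copy would therefore induce a Hamiltonian cycle on $A\cup B$, which is impossible. Hence, for small $\alpha$, the quantity $\delta^+(G)+\delta^-(G)$ in Theorem~\ref{thm:sum} cannot be replaced by the minimum total degree.

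\section{Concluding remarks}\label{sec:conc}

The constant $\frac{k+1}{k+2}$ is the limit of tilings by good $(k+2)$-sets. Such a set contains at most one vertex of any independent set. So Lemma~\ref{lem:tile} fails as soon as $R$ has an independent set of size greater than $r/(k+2)$.

A positive answer to Question~\ref{q:main} would need a larger family of closed walks. Closed $k$-walks of period $k+1$ are not sufficient on their own, since they require cliques of size $k+1$. The following fractional problem seems to be the natural next step.

\begin{problem}
Let $R$ be an $r$-vertex digraph with $\delta^0(R)>\frac{k}{k+1}r$. Can the closed $k$-walks of $R$ be given nonnegative weights so that every vertex has total weight one, where visits are counted with multiplicity?
\end{problem}

It would also be interesting to know whether Lemma~\ref{lem:connect} holds under this weaker degree condition.

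\end{document}
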